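\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\im}{\sqrt{-1}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Flat or K\"ahler-like Gauduchon connections]{The local classification of Hermitian manifolds with\\ flat or K\"ahler-like Gauduchon connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla^s=(1-\frac s2)\nabla^c+\frac s2\nabla^b$ be the line through the Chern and Bismut connections of a Hermitian manifold. For every $s\neq0,2$ and in every dimension, we find the local form of all metrics for which $\nabla^s$ is flat or, more generally, K\"ahler-like. Lafuente and Stanfield showed that such a metric is K\"ahler if the manifold is compact or if $s\neq\frac23,\frac45$, and they asked about the two remaining values. We show that both values admit non-K\"ahler metrics with K\"ahler-like $\nabla^s$, and we list them all. Flat ones exist for $s=\frac23$, in every dimension $n\geq2$, but not for $s=\frac45$. We also obtain a sharp interior estimate for the torsion. It implies that a complete Hermitian manifold with K\"ahler-like $\nabla^s$ is K\"ahler whenever $s\neq0,2$.
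\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Problem 87 in Yau's list \cite{Yau} concerns Hermitian manifolds whose holonomy, for a connection that may have torsion, is smaller than $U(n)$. Its most basic instance is that of a flat connection. The natural candidates are the {\em $s$-Gauduchon connections} \cite{Gau}
$$\nabla^s=\big(1-\tfrac s2\big)\nabla^c+\tfrac s2\nabla^b,\qquad s\in\mathbb R,$$
where $\nabla^c$ and $\nabla^b$ are the Chern and Bismut connections of the Hermitian manifold $(M^n,g)$. Here $n$ is the complex dimension, and $M$ is assumed connected. The member $\nabla^{2/3}$ is known as the {\em minimal connection}. We work with the following weakening of flatness, taken from \cite{AOUV}.

\begin{definition}
The connection $\nabla^s$ is {\em K\"ahler-like} if its curvature satisfies
$$R^s(X,Y)Z+R^s(Y,Z)X+R^s(Z,X)Y=0,\qquad R^s(JX,JY)=R^s(X,Y).$$
\end{definition}

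For $s=0$ and $s=2$ there are compact non-K\"ahler flat examples. They were classified by Boothby \cite{Boothby} and by Wang, Yang and Zheng \cite{WYZ}, respectively. Yang and Zheng \cite{YZ} conjectured that there are none for any other $s$. They proved this for surfaces, and in all dimensions for $s\notin(4-2\sqrt3,4+2\sqrt3)$. They also raised the question of what happens on noncompact manifolds. Angella, Otal, Ugarte and Villacampa \cite{AOUV} extended the conjecture to K\"ahler-like connections. After further work in \cite{VYZ,FZ,ZZ}, both conjectures were settled by the following result.

\begin{theorem}[Lafuente--Stanfield {\cite[Theorem 3.1]{LS}}]\label{LSthm}
Suppose that $\nabla^s$ is K\"ahler-like, with $s\neq0,2$. If $s\neq\frac23,\frac45$, or if the norm of the torsion $1$-form attains a maximum on $M$, then $g$ is K\"ahler.
\end{theorem}

Rigidity under weaker curvature conditions has since been studied by J. Yang \cite{JYang}. The minimal connection is also exceptional in the work of Moroianu and Perri \cite{MP} on parallel vector fields of compact locally conformally K\"ahler manifolds. Theorem \ref{LSthm} leaves the following question, posed in the introduction of \cite{LS}.

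\begin{question}\label{quest}
Are there non-K\"ahler Hermitian manifolds on which $\nabla^{2/3}$ or $\nabla^{4/5}$ is flat, or K\"ahler-like?
\end{question}

We answer all four cases of this question, and we also settle the case of complete metrics.

\begin{theorem}\label{main}
Fix $n\geq2$ and $s\in\mathbb R$. Among non-K\"ahler Hermitian manifolds of dimension $n$,
\begin{enumerate}
\item there is one with K\"ahler-like $\nabla^s$ if and only if $s\in\{0,\frac23,\frac45,2\}$;
\item there is one with flat $\nabla^s$ if and only if $s\in\{0,\frac23,2\}$;
\item there is a complete one with K\"ahler-like (or with flat) $\nabla^s$ if and only if $s\in\{0,2\}$.
\end{enumerate}
\end{theorem}

The simplest non-K\"ahler metric with flat minimal connection lives on the Siegel domain, which is biholomorphic to the ball:
\begin{equation}\label{siegel}
\omega=\im\Big(\partial\rho\wedge\ov\partial\rho+2\rho\sum_{j=1}^{n-1}dz_j\wedge d\ov z_j\Big)
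\quad\text{on}\quad \{\rho:=w+\ov w-|z|^2>0\}\subset\C\times\C^{n-1}.
\end{equation}

Theorem \ref{main} comes from a classification, which we now describe. Let $(B_j,\omega_j)$ be finitely many K\"ahler manifolds of positive dimension, with real potentials $h_j$, so that $\omega_j=\im\partial\ov\partial h_j$. Let $b_j$ and $c_{ja}$, $1\leq a\leq k$, be real constants. On $\C^k\times\prod_jB_j$, with coordinates $w_a$ on $\C^k$, put
$$\rho_a=w_a+\ov w_a-\sum_jc_{ja}h_j,\qquad \ell_j=b_j+2\sum_ac_{ja}\rho_a .$$
On the open set where all $\ell_j$ are positive we have the Hermitian metric
\begin{equation}\label{model}
\omega=\im\sum_{a=1}^k\partial\rho_a\wedge\ov\partial\rho_a+\sum_j\ell_j\,\omega_j .
\end{equation}
This is a non-K\"ahler relative of the generalized Calabi construction (compare \cite{ACGT}).

\begin{theorem}\label{thm23}
The connection $\nabla^{2/3}$ of $(M^n,g)$ is K\"ahler-like if and only if every point has a neighborhood holomorphically isometric to an open subset of one of the spaces \eqref{model}. The metric \eqref{model} has flat $\nabla^{2/3}$ if and only if every $\omega_j$ is flat, and it is K\"ahler if and only if all $c_{ja}$ vanish.
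\end{theorem}

Next, let $\Sigma$ be a Riemann surface with an arbitrary K\"ahler form $\omega_\Sigma$, and consider
\begin{equation}\label{surf}
\omega=\im\rho^{-1/4}dz\wedge d\ov z+\rho^{5/4}\omega_\Sigma
\quad\text{on}\quad\{z\in\C:\rho:=z+\ov z>0\}\times\Sigma .
\end{equation}

\begin{theorem}\label{thm45}
The connection $\nabla^{4/5}$ of $(M^n,g)$ is K\"ahler-like if and only if every point has a neighborhood holomorphically isometric to an open subset of a product $K\times X_1\times\cdots\times X_m$, where $m\geq0$, $K$ is K\"ahler (possibly a point), and each $X_j$ is a surface of the form \eqref{surf}. The surfaces \eqref{surf} are never K\"ahler and never $\nabla^{4/5}$-flat.
\end{theorem}

For $o\in M$, let $\delta(o)\in(0,\infty]$ be the supremum of the radii $R$ for which the closed metric ball of radius $R$ about $o$ is compact. Thus $\delta\equiv\infty$ when $g$ is complete. Let $T$ be the Chern torsion, normalized as in \S2.

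\begin{theorem}\label{thmest}
Suppose that $\nabla^s$ is K\"ahler-like on $(M^n,g)$. Then
$$|T|^2\leq\frac{9(n-1)}{16\,\delta^2}\quad\text{if } s=\tfrac23,\qquad\qquad
|T|^2\leq\frac{25\lfloor n/2\rfloor}{49\,\delta^2}\quad\text{if } s=\tfrac45 .$$
Both constants are optimal for every $n\geq2$.
\end{theorem}

As in \cite{LS}, our starting point is a set of identities from \cite{YZ,VYZ,ZZ}. They say that $T$ is a Lie bracket on each tangent space and that $\nabla^sT$ is quadratic in $T$. Lafuente and Stanfield derive from them a linear system for four scalar invariants, which degenerates at $s=\frac23$ and $\frac45$. We determine the Lie algebra itself. It is an orthogonal semidirect product of two abelian algebras, one acting on the other by normal operators. The equations for the weights of this action can then be integrated explicitly. The argument treats all $s\neq0,\frac12,1,2$ together, and Theorem \ref{LSthm} is used only for $s=\frac12$ and $s=1$.

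Section 2 sets up the notation and recalls the torsion identities. In \S3 we find the normal form of the torsion. Theorem \ref{thm23} is proved in \S4, Theorem \ref{thm45} in \S5, and Theorems \ref{thmest} and \ref{main} in \S6.

\section{Preliminaries}

We use the conventions of \cite{YZ}. For vectors of type $(1,0)$ we write $\ip xy=g(x,\ov y)$. Let $e$ be a local unitary frame with dual coframe $\varphi$, so that $\omega=\im\sum\varphi_i\wedge\ov\varphi_i$ and $g=2\sum|\varphi_i|^2$. The Chern connection matrix $\theta$, defined by $\nabla^ce_i=\sum\theta_{ij}e_j$, is the unique skew-Hermitian matrix of $1$-forms such that
\begin{equation}\label{chern}
d\varphi=-{}^t\theta\wedge\varphi+\tau
\end{equation}
with $\tau$ of type $(2,0)$. Write $\tau_k=\sum_{i,j}T^k_{ij}\varphi_i\wedge\varphi_j$ with $T^k_{ij}=-T^k_{ji}$, and $|T|^2=\sum_{i,j,k}|T^k_{ij}|^2$. By \cite[\S2]{YZ}, the connection matrix of $\nabla^s$ is
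\begin{equation}\label{gamma}
\theta^s=\theta+s\gamma,\qquad\gamma_{ij}=\sum_k\big(T^j_{ik}\varphi_k-\ov{T^i_{jk}}\,\ov\varphi_k\big),
\end{equation}
and the Levi-Civita connection is
\begin{equation}\label{LC}
\nabla e=(\theta+\gamma)e+\ov{\theta_2}\,\ov e,\qquad(\theta_2)_{ij}=\sum_k\ov{T^k_{ij}}\varphi_k .
\end{equation}
The curvature matrix of $\nabla^s$ is $\Theta^s=d\theta^s-\theta^s\wedge\theta^s$. The connection is K\"ahler-like exactly when ${}^t\varphi\wedge\Theta^s=0$; see \cite[\S2]{ZZ}.

We regard $T$ as a bracket on $V=T^{1,0}M$ by setting $[e_i,e_j]=T(e_i,e_j)=\sum_kT^k_{ij}e_k$. Square brackets will always have this meaning. Put $L_xy=[x,y]$, let $L_x^*$ be the adjoint of $L_x$, and define skew bilinear maps $F_w$ and $S_w$ by
$$F_w(x,y)=[L_w^*x,y]+[x,L_w^*y],\qquad\ip{S_w(x,y)}z=\ip{F_z(x,y)}w .$$
For $s\neq\frac12,1$ put $\kappa=4(s-1)(2s-1)$ and
$$\alpha=-\frac{4s(s-1)^2}\kappa,\qquad\beta=-\frac{s(5s^2-10s+4)}\kappa,\qquad\sigma=\frac{s^3}\kappa .$$
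We shall also need
\begin{equation}\label{pqr}
p=2-s,\qquad q=\alpha-\beta=\frac{s^2(s-2)}\kappa,\qquad r=\alpha+\sigma=\frac{s(2-s)(3s-2)}\kappa .
\end{equation}
At $s=\frac23$ we have $p=q=\frac43$, $r=0$ and $\beta=\sigma$. At $s=\frac45$ we have $p=\frac65$ and $q=\frac85$.

\begin{lemma}[{\cite[Lemmas 2 and 3]{ZZ}}; see also {\cite[\S2]{LS}}]\label{known}
Suppose that $\nabla^s$ is K\"ahler-like and $s\neq0,\frac12,1$. Then the bracket satisfies the Jacobi identity, and for all $w,x,y\in V$,
\begin{align}
(\nabla^s_wT)(x,y)&=-p\,L_w[x,y],\label{D1}\\
(\nabla^s_{\ov w}T)(x,y)&=-\alpha L_w^*[x,y]+\beta F_w(x,y)+\sigma S_w(x,y).\label{D2}
\end{align}
\end{lemma}

In the references these formulas are written in components, as $T^k_{ij,l}=p\sum_hT^h_{ij}T^k_{hl}$ and
$$T^k_{ij,\ov l}=\sum_h\Big\{\alpha\,T^h_{ij}\ov{T^h_{kl}}+\beta\big(T^k_{ih}\ov{T^j_{lh}}-T^k_{jh}\ov{T^i_{lh}}\big)+\sigma\big(T^l_{ih}\ov{T^j_{kh}}-T^l_{jh}\ov{T^i_{kh}}\big)\Big\}.$$

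We will twice use the following form of the Frobenius theorem. Suppose that pointwise independent $(1,0)$-forms $\psi_1,\dots,\psi_l$ satisfy $d\psi_i\equiv0$ modulo $\psi_1,\dots,\psi_l$. The $(1,1)$-part of this condition says that they span a holomorphic subbundle of $V^*$. This subbundle is integrable, so it is locally spanned by the differentials of $l$ holomorphic functions.

\section{The torsion of $s$-Gauduchon K\"ahler-like manifolds}

In this section $g$ is not K\"ahler, $\nabla^s$ is K\"ahler-like, and $s\neq0,\frac12,1,2$. At each point let $N=[V,V]$ be the span of all brackets, and let $P=N^\perp$. Every $L_x^*$ vanishes on $P$.

\begin{lemma}\label{metab}
We have $[N,N]=0$.
\end{lemma}

\begin{proof}
Apply $\nabla^s_w$ to the Jacobi identity and use \eqref{D1}. Since $p\neq0$, the cyclic sum of $[L_w[x,y],z]$ over $x,y,z$ vanishes. As $L_w$ is a derivation, the cyclic sum of $[[x,y],L_wz]$ vanishes too. So the tensor $[[x,y],[z,w]]$ is skew in each pair and satisfies the first Bianchi identity. Like an algebraic curvature tensor, it is then symmetric under the exchange of the two pairs. It is also skew under this exchange, so it is zero.
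\end{proof}

For the next two lemmas we work at a point of the nonempty open set where $\dim N$ is maximal. On this set $N$ is a smooth nonzero subbundle. Let $\{e_a\}$ be a unitary basis of $P$, and write $L_a=L_{e_a}$.

\begin{lemma}\label{second}
We have $[P,P]=0$, so for $z\in P$ both $L_z$ and $L_z^*$ preserve $N$ and vanish on $P$. Moreover, there are linear maps $E_z:N\to N$, for $z\in P$, such that
\begin{equation}\label{E}
L_xL_z^*=E_zL_x\qquad(x,z\in P),
\end{equation}
and such that the expression
\begin{equation}\label{Q}
Q(u,v)=\sum_a\Big\{sL_au\otimes L_a^*v+\big(sE_{e_a}-pL_a^*\big)u\otimes L_av\Big\}\in N\otimes N
\end{equation}
satisfies $Q(u,v)=Q(v,u)$ for all $u,v\in N$.
\end{lemma}

\begin{proof}
For a section $u$ of $N$, let $H_wu$ be the $P$-component of $\nabla^s_{\ov w}u$. This is tensorial in $u$. The $P$-component of $(\nabla^s_{\ov w}T)(x,y)$ is $H_w[x,y]$. Pairing \eqref{D2} with $z\in P$ therefore gives
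$$\ip{H_w[x,y]}z=\ip{\alpha L_z^*[x,y]+\sigma F_z(x,y)}w .$$
Since $\sigma\neq0$, we may define $E_z$ on $N$ by
\begin{equation}\label{H}
\ip{H_wu}z=\ip{(\alpha L_z^*+\sigma E_z)u}w\qquad\text{for all }w\in V.
\end{equation}
Then $F_z(x,y)=E_z[x,y]$. In particular $E_z$ takes values in $N$, and taking $x\in P$ gives \eqref{E} as an identity on all of $V$.

Put $x=z$ in \eqref{E}. If $L_zy=0$, then $L_zL_z^*y=0$, and so $L_z^*y=0$. The kernels of $L_z$ and $L_z^*$ have the same dimension, so they coincide. The second one contains $P$. Hence $[P,P]=0$.

Now let $u,v$ be sections of $N$, and let $w\in N$. Differentiating $[u,v]=0$ along $\ov w$ and using \eqref{D2} and Lemma \ref{metab}, we obtain
\begin{equation}\label{diffN}
\beta F_w(u,v)+\sigma S_w(u,v)+[H_wu,v]-[H_wv,u]=0 .
\end{equation}
We have $L_w^*u=-\sum_a\ip{L_a^*u}w e_a$, and $F_z(u,v)=E_z[u,v]=0$ for $z\in P$. It follows that
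\begin{align*}
F_w(u,v)&=-\sum_a\big(\ip{L_a^*u}wL_av-\ip{L_a^*v}wL_au\big),\\
S_w(u,v)&=\sum_a\big(\ip{L_au}wL_a^*v-\ip{L_av}wL_a^*u\big).
\end{align*}
With these formulas and \eqref{H}, equation \eqref{diffN} says that
$$\sum_a\Big\{\sigma\ip{L_au}wL_a^*v+\ip{(qL_a^*+\sigma E_{e_a})u}wL_av\Big\}$$
is symmetric in $u,v$ for every $w\in N$. Since $q/\sigma=-p/s$, this is the symmetry of $Q$.
\end{proof}

\begin{lemma}\label{normal}
The operators $L_x|_N$, $x\in P$, commute and are normal, and one of them is invertible. Moreover $E_z=L_z^*|_N$ for all $z\in P$.
\end{lemma}

\begin{proof}
We restrict all operators to $N$. The $L_x$ commute, by the Jacobi identity and $[P,P]=0$. Their images span $N$, because $N=[P,N]$. Decompose $N$ into generalized weight spaces. The images of commuting nilpotent operators cannot span a nonzero space, so the zero weight does not occur. Hence $L=L_{x_0}$ is invertible for a generic $x_0\in P$.

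By \eqref{E} we have $E_z=LL_z^*L^{-1}$. Then \eqref{E} says that $L^{-1}L_x$ commutes with every $L_z^*$, and hence with its own adjoint. So the operators $L^{-1}L_x$ form a commuting normal family. Their joint eigenspaces are mutually orthogonal and invariant under $L$ and $L^*$. On such an eigenspace $W$ we have $L_x=\chi(x)L$ for a nonzero linear form $\chi$ on $P$. It is thus enough to show that $L|_W$ is normal.

We now work on $W$, and we may assume that $l=\dim W\geq2$. Set
$$C=L^{-1}L^*,\qquad G=sL^*L^{-1}-pL^{-1}L^* .$$
Apply $L^{-1}\otimes L^{-1}$ to the identity $Q(u,v)=Q(v,u)$ and divide by $\sum_a|\chi(e_a)|^2$. The result is
$$s\,u\otimes Cv+Gu\otimes v=s\,v\otimes Cu+Gv\otimes u\qquad(u,v\in W).$$
Contracting $v$ with the second tensor factor, or $u$ with the first, gives respectively
$$(l-1)G-sC=-s(\tr C)I,\qquad G-s(l-1)C=(\tr G)I .$$
If $l\geq3$, these two equations force $C$ to be a scalar, so $L$ is normal.

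If $l=2$, the first equation becomes $sL^*L^{-1}-2L^{-1}L^*=-s(\tr C)I$. Taking its trace, and multiplying it by $L$ on both sides, we get
$$(3s-2)\tr C=0,\qquad sX-2Y=-s(\tr C)L^2,$$
where $X=LL^*$ and $Y=L^*L$. For $s=-2$ this would give $X+Y=0$, which is impossible. So $s\neq-2$. Since $\tr(L^2(X-Y))=0$ and $\tr X^2=\tr Y^2$, we find
$$0=\tr\big((sX-2Y)(X-Y)\big)=\tfrac{s+2}2\,\tr\big((X-Y)^2\big).$$
Thus $X=Y$, and again $L$ is normal.

Finally, on $N$ the commuting normal operators $L$ and $L_z$ satisfy $LL_z^*=L_z^*L$. Hence $E_z=L_z^*$.
\end{proof}

For a linear form $\lambda_j$ on $V$ we denote by $\xi_j$ the vector with $\lambda_j=\ip\cdot{\xi_j}$.

\begin{definition}
An {\em admissible system} on a Hermitian vector space consists of mutually orthogonal nonzero subspaces $N_1,\dots,N_m$, with orthogonal projections $\pi_j$, and of distinct nonzero linear forms $\lambda_1,\dots,\lambda_m$ vanishing on $\bigoplus N_j$, subject to the following condition:
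\begin{itemize}
\item if $s=\frac23$, all the numbers $\ip{\xi_j}{\xi_l}$ are real;
\item if $s\neq\frac23$, the $N_j$ are lines and the $\xi_j$ are mutually orthogonal.
\end{itemize}
The {\em bracket of the system} is
\begin{equation}\label{nf}
\sum_j\lambda_j\wedge\pi_j:\ (x,y)\mapsto\sum_j\big(\lambda_j(x)\pi_jy-\lambda_j(y)\pi_jx\big).
\end{equation}
\end{definition}

This is a Lie bracket, and it determines the system up to order. Indeed $\bigoplus N_j$ is its derived algebra, and the $(N_j,\lambda_j)$ are the weight spaces and weights of the adjoint action on it. Its squared norm is $2\sum_j\dim N_j\,|\xi_j|^2$.

\begin{lemma}\label{onepoint}
At a point where $\dim N$ is maximal, $T$ is the bracket of an admissible system.
\end{lemma}

\begin{proof}
Let $N_j$ be the joint eigenspaces of the $L_x|_N$, $x\in P$, and let $\lambda_j$ be their weights, extended by zero on $N$. By Lemmas \ref{metab}--\ref{normal}, the $N_j$ are orthogonal, the $\lambda_j$ are nonzero, and $T$ is given by \eqref{nf}. Take orthonormal vectors $u\in N_j$ and $v\in N_l$, where $j=l$ is allowed, and put $c=\lambda_j(\xi_l)$. Then
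$$Q(u,v)=\big(sc+(2s-2)\ov c\big)\,u\otimes v,$$
whereas $Q(v,u)$ is a multiple of $v\otimes u$. So the coefficient vanishes, which means
$$(3s-2)\operatorname{Re}c=0,\qquad(2-s)\operatorname{Im}c=0 .$$
Thus $c$ is real. If $s\neq\frac23$ then $c=0$, and this also excludes $j=l$.
\end{proof}

Next we extend the normal form to all of $M$ and compute its derivative. Given an admissible system and a vector $w$, define numbers $f_j$ and a skew-Hermitian operator $A$ by
\begin{equation}\label{A}
f_j=p\,\lambda_j(w)+q\,\ov{\lambda_j(w)},\qquad Ay=r\sum_j\big(\ip{\pi_jy}w\,\xi_j-\lambda_j(y)\,\pi_jw\big).
\end{equation}

\begin{proposition}\label{structure}
At every point of $M$, the torsion is the bracket of an admissible system. The system can be ordered locally so as to be smooth, and then, for every $w\in V$,
\begin{equation}\label{ode}
\nabla^s_{w+\ov w}\pi_j=A\pi_j-\pi_jA,\qquad\nabla^s_{w+\ov w}\lambda_j=-\lambda_j\circ A-f_j\lambda_j .
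\end{equation}
In particular, with $t_j=|\xi_j|$ and $\vartheta_j=\lambda_j+\ov\lambda_j$,
\begin{equation}\label{dt}
dt_j=-\tfrac{p+q}2\,t_j\vartheta_j .
\end{equation}
\end{proposition}

\begin{proof}
Take a smooth path, defined on $[0,1]$, starting at a point where $T$ is the bracket of an admissible system. Write its velocity as $w+\ov w$, and trivialize $V$ along it by $\nabla^s$-parallel transport. Then \eqref{ode} is an ordinary differential equation for $(\pi_j,\lambda_j)$. Consider its maximal solution with the given initial value.

Let $U$ be the unitary solution of $U'=AU$, $U(0)=I$. Then
$$\pi_j=U\pi_j(0)U^{-1},\qquad\lambda_j=e^{-\int f_j}\,\lambda_j(0)\circ U^{-1},$$
and $f_j$ is real when $s=\frac23$. The $\lambda_j$ remain distinct, because they all solve the same equation $\lambda'=-\lambda\circ A-(p\lambda(w)+q\ov{\lambda(w)})\lambda$. So the system remains admissible.

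Let $\tilde T$ be its bracket. We claim that $\tilde T$ solves the ordinary differential equation that \eqref{D1} and \eqref{D2} impose on $T$. While checking this, we form $L,F,S,N,P$ from $\tilde T$. Write $w=z+v$ with $z\in P$ and $v\in N$. Then
$$L_v^*y=-\sum_j\ip{\pi_jy}v\,\xi_j,\qquad A=r(L_v-L_v^*).$$
Since $L_v$ is a derivation, \eqref{ode} gives
\begin{equation}\label{tildeT}
\tilde T'=-\sum_jf_j\,\lambda_j\wedge\pi_j-rL_v^*\circ\tilde T+rF_v .
\end{equation}

We compare this with the three contributions to \eqref{D1} and \eqref{D2}. First, the right side of \eqref{D1} is $-p\sum\lambda_j(w)\,\lambda_j\wedge\pi_j$. Second, $L_z^*=\sum\ov{\lambda_j(w)}\pi_j$ is a derivation and $S_z=0$, so $z$ contributes $-q\sum\ov{\lambda_j(w)}\,\lambda_j\wedge\pi_j$ to \eqref{D2}. Third, we have
$$S_v=-L_v^*\circ\tilde T-F_v .$$
Indeed, all three terms vanish on $P\times P$. For $x\in P$ and $y\in N_j$,
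$$F_v(x,y)=0,\qquad S_v(x,y)=\lambda_j(x)\ip yv\,\xi_j=-L_v^*\tilde T(x,y).$$
For $x\in N_j$ and $y\in N_l$ we have $\tilde T(x,y)=0$ and, since $\ip{\xi_j}{\xi_l}$ is real,
$$F_v(x,y)=\ip{\xi_j}{\xi_l}\big(\ip yv\,x-\ip xv\,y\big)=-S_v(x,y).$$
So $v$ contributes $-rL_v^*\circ\tilde T+(\beta-\sigma)F_v$ to \eqref{D2}. If $s=\frac23$, then $\beta-\sigma=0=r$. If $s\neq\frac23$, the formulas above show that $F_v=0$. In both cases the three contributions add up to \eqref{tildeT}, which proves the claim.

By uniqueness, $\tilde T=T$ as long as the solution exists. Hence the $\lambda_j$ stay bounded, and the solution exists on all of $[0,1]$. Together with Lemma \ref{onepoint}, this proves the first assertion.

Solving along the rays of a coordinate ball produces a smooth ordered system near any given point. Along any path in this ball, the solution of the ordinary differential equation agrees with the smooth system up to a permutation. The permutation is constant, by continuity and because the $\lambda_j$ are distinct. This proves \eqref{ode}. Equation \eqref{dt} follows since $A$ is skew-Hermitian.
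\end{proof}

We close the section with the structure equations of any Hermitian metric whose torsion has the form \eqref{nf}, with $\lambda_j$ vanishing on $\bigoplus N_l$. Choose a unitary frame consisting of vectors $e_a$ orthogonal to all $N_j$ and of bases $\{e_i\}_{i\in I_j}$ of the $N_j$. Put $\lambda_{ja}=\lambda_j(e_a)$. For $i\in I_j$ we have
\begin{equation}\label{gam2}
\tau_i=2\lambda_j\wedge\varphi_i,\qquad\gamma_{ai}=\lambda_{ja}\varphi_i=-\ov{\gamma_{ia}},\qquad\gamma_{ii}=\ov\lambda_j-\lambda_j,
\end{equation}
and all other entries of $\tau$ and $\gamma$ vanish. By \eqref{chern} and \eqref{gamma},
\begin{equation}\label{str}
\begin{aligned}
d\varphi_a&=-({}^t\theta^s\wedge\varphi)_a+s\sum_j\ov{\lambda_{ja}}\sum_{i\in I_j}\varphi_i\wedge\ov\varphi_i,\\
d\varphi_i&=-({}^t\theta^s\wedge\varphi)_i+\big((2-2s)\lambda_j+s\ov\lambda_j\big)\wedge\varphi_i\qquad(i\in I_j).
\end{aligned}
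\end{equation}

\begin{lemma}\label{recog}
Suppose that a unitary coframe of an arbitrary Hermitian metric satisfies \eqref{str}, for some forms $\lambda_j=\sum_a\lambda_{ja}\varphi_a$ and with some skew-Hermitian matrix $\Xi$ in place of $\theta^s$. Then the torsion is given by \eqref{nf}, and $\Xi=\theta^s$.
\end{lemma}

\begin{proof}
Define $\tau$ and $\gamma$ by \eqref{gam2}. Then $\Xi-s\gamma$ is skew-Hermitian and satisfies \eqref{chern}, so it is the Chern connection matrix and $\tau$ is its torsion.
\end{proof}

\section{Manifolds with K\"ahler-like minimal connection}

In this section $s=\frac23$, and we prove Theorem \ref{thm23}. Note that $2-2s=s$.

We first consider the metric \eqref{model}. Let $\{\psi_i\}_{i\in I_j}$ be a local unitary coframe on $B_j$, with Levi-Civita connection matrix $\theta^{B_j}$ and curvature matrix $\Theta^{B_j}$. Put
$$\varphi_a=\partial\rho_a,\qquad\varphi_i=\ell_j^{1/2}\psi_i,\qquad\lambda_j=\tfrac34\,\partial\log\ell_j=\frac3{2\ell_j}\sum_ac_{ja}\varphi_a .$$
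Then $\varphi$ is a unitary coframe, and
$$d\varphi_a=\sum_j\frac{c_{ja}}{\ell_j}\sum_{i\in I_j}\varphi_i\wedge\ov\varphi_i,\qquad
d\varphi_i=-\sum_{l\in I_j}\theta^{B_j}_{li}\wedge\varphi_l+\tfrac12\,d\log\ell_j\wedge\varphi_i .$$
These are the equations \eqref{str} for the block diagonal matrix $0\oplus\bigoplus_j\theta^{B_j}$. By Lemma \ref{recog} this matrix is $\theta^{2/3}$, and so
$$\Theta^{2/3}=0\oplus\bigoplus_j\Theta^{B_j}.$$
As each $B_j$ is K\"ahler, ${}^t\varphi\wedge\Theta^{2/3}=0$. So $\nabla^{2/3}$ is K\"ahler-like, and it is flat exactly when all $B_j$ are flat. The torsion \eqref{nf} vanishes exactly when all $c_{ja}$ do. The example \eqref{siegel} is the case $k=1$, $B_1=\C^{n-1}$, $h_1=|z|^2$, $b_1=0$, $c_{11}=1$.

Conversely, suppose that $\nabla^{2/3}$ is K\"ahler-like. A K\"ahler metric is locally of the form \eqref{model} with $k=0$, so we assume that $g$ is not K\"ahler. We apply Proposition \ref{structure} near a given point. Since $r=0$ and $p=q=\frac43$, the bundles $N_1,\dots,N_m$ are parallel and
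$$\nabla^s\lambda_j=-\tfrac43\,\vartheta_j\otimes\lambda_j,\qquad dt_j=-\tfrac43\,t_j\vartheta_j .$$
Hence the vector fields $\xi_j/t_j$ are parallel. Their inner products are real, so their real span has a parallel basis $e_1,\dots,e_k$ that is orthonormal for $\ip\cdot\cdot$. Thus $\lambda_j=t_j\sum_{a=1}^kc_{ja}\varphi_a$ with real constants $c_{ja}$. The functions $\ell_j=3/(2t_j)$ satisfy
\begin{equation}\label{dl}
d\ell_j=\tfrac43\,\ell_j\vartheta_j=2\sum_ac_{ja}(\varphi_a+\ov\varphi_a).
\end{equation}

Let $N_0$ be the orthogonal complement of $e_1,\dots,e_k$ in $P$. It is parallel, and all $\lambda_j$ vanish on it. If $N_0\neq0$, we include the index $j=0$ below, with a unitary frame $\{e_i\}_{i\in I_0}$ of $N_0$, $\ell_0=1$ and $c_{0a}=0$. For $i\in I_j$ set $\psi_i=\ell_j^{-1/2}\varphi_i$. Then \eqref{str} becomes
\begin{equation}\label{str23}
d\varphi_a=\sum_jc_{ja}\sum_{i\in I_j}\psi_i\wedge\ov\psi_i\quad(1\leq a\leq k),\qquad d\psi_i=-\sum_{l\in I_j}\theta^s_{li}\wedge\psi_l\quad(i\in I_j).
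\end{equation}

By the second equation and the Frobenius theorem, for each $j$ there is a local holomorphic submersion $\zeta_j$ onto a ball $B_j$ whose differential has the same span as $\{\psi_i\}_{i\in I_j}$. The form $\omega_j=\im\sum_{i\in I_j}\psi_i\wedge\ov\psi_i$ is closed, since $\theta^s$ is skew-Hermitian. Its contraction with any vector tangent to the fibers of $\zeta_j$ is zero. After shrinking the neighborhood, it is therefore the pullback of a K\"ahler form $\im\partial\ov\partial h_j$ on $B_j$.

The first equation in \eqref{str23} now says that the $(1,0)$-form $\varphi_a+\sum_jc_{ja}\partial h_j$ is closed. So it equals $dw_a$ for a holomorphic function $w_a$. The $w_a$ and $\zeta_j$ together form a holomorphic chart, in which $\varphi_a=\partial\rho_a$. By \eqref{dl}, each $\ell_j-2\sum_ac_{ja}\rho_a$ is a constant $b_j$. Hence $\omega$ has the form \eqref{model}, and Theorem \ref{thm23} is proved.

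\section{The remaining parameters and the connection $\nabla^{4/5}$}

Assume now that $g$ is not K\"ahler and that $\nabla^s$ is K\"ahler-like, with $s\neq0,\frac12,\frac23,1,2$.

\begin{lemma}\label{split}
Near each point, $M$ is the Hermitian product of a K\"ahler manifold and of $m\geq1$ surfaces with nowhere vanishing torsion and K\"ahler-like $\nabla^s$.
\end{lemma}

\begin{proof}
We use Proposition \ref{structure}. The rank two bundles $V_j=\C\xi_j\oplus N_j$ are mutually orthogonal. By \eqref{A} they are invariant under $A$, so by \eqref{ode} they are $\nabla^s$-parallel. The orthogonal complement $V_0$ of their sum is then parallel too. In an adapted frame, a component of $T$ vanishes unless its three indices belong to the same $V_j$ with $j\geq1$.

By \eqref{gamma} and \eqref{LC}, the real distributions underlying $V_0,\dots,V_m$ are Levi-Civita parallel, and the restriction of $J$ to each of them is parallel along the others. The local de Rham decomposition therefore splits both $g$ and $J$. The factor tangent to $V_0$ has no torsion. The connection $\nabla^s$ of a product is the product connection, so it is K\"ahler-like on each factor.
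\end{proof}

\begin{lemma}\label{surfaces}
We have $s=\frac45$, and each of the surfaces in Lemma \ref{split} is locally of the form \eqref{surf}.
\end{lemma}

\begin{proof}
On such a surface the admissible system has one member, and we drop the index $j$. Take $e_1=\xi/t$ and a unit vector $e_2\in N$, so that $\lambda=t\varphi_1$. By \eqref{ode} we have $\nabla^s_{w+\ov w}\xi=A\xi-\ov f\xi$. With \eqref{dt}, this gives
$$\theta^s_{11}=\tfrac{p-q}2(\lambda-\ov\lambda),\qquad\theta^s_{12}=-rt\varphi_2,\qquad\theta^s_{21}=rt\ov\varphi_2 .$$
Substituting in \eqref{str} and using \eqref{dt} again, we find that $d\varphi_2\equiv0$ modulo $\varphi_2$, and that
\begin{equation}\label{dlam}
d\lambda=q\,\lambda\wedge\ov\lambda+\mu\,t^2\varphi_2\wedge\ov\varphi_2,\qquad\mu=r+s=\frac{s^2(5s-4)}\kappa .
\end{equation}
In particular $d\vartheta=0$, and
$$\im d(\lambda\wedge\ov\lambda)=\im\vartheta\wedge d\lambda=\mu t^2\,\vartheta\wedge\omega .$$
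We also have $d(t^2)=-(p+q)t^2\vartheta$. Since $\tau_1=0$ and $\tau_2=2\lambda\wedge\varphi_2$, equation \eqref{chern} gives $d\omega=2\vartheta\wedge\omega$.

Rewrite \eqref{dlam} as $\im d\lambda=(q-\mu)\im\lambda\wedge\ov\lambda+\mu t^2\omega$, and apply $d$. We get
$$0=\mu\big((q-\mu)-(p+q)+2\big)t^2\,\vartheta\wedge\omega=-\mu r\,t^2\,\vartheta\wedge\omega .$$
By \eqref{pqr}, $r\neq0$. Hence $\mu=0$, that is, $s=\frac45$.

Now $p=\frac65$ and $q=\frac85$. Choose a local positive function $\rho$ with $d\log\rho=q\vartheta$. By \eqref{dlam} the $(1,0)$-form $q\rho\lambda$ is closed, so it equals $dz$ for a holomorphic function $z$. Since $dz+d\ov z=d\rho$, we may assume that $\rho=z+\ov z$. By \eqref{dt}, $t^2$ is a constant multiple of $\rho^{-7/4}$. After multiplying $\rho$ and $z$ by a positive constant, we therefore have
$$\varphi_1\wedge\ov\varphi_1=\frac{dz\wedge d\ov z}{q^2\rho^2t^2}=\rho^{-1/4}dz\wedge d\ov z .$$
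This form is closed. So $\omega'=\im\varphi_2\wedge\ov\varphi_2$ satisfies $d\omega'=d\omega=\frac54\,d\log\rho\wedge\omega'$, and $\rho^{-5/4}\omega'$ is closed. By the Frobenius theorem, $\varphi_2$ is a multiple of $d\zeta$ for a holomorphic function $\zeta$. In the chart $(z,\zeta)$ we have $\rho^{-5/4}\omega'=\im h\,d\zeta\wedge d\ov\zeta$ with $h>0$, and closedness means that $h$ is independent of $z$. This is \eqref{surf}.
\end{proof}

It remains to compute the curvature of \eqref{surf}. Write $\omega_\Sigma=\im\psi\wedge\ov\psi$ and $d\psi=-\theta_\Sigma\wedge\psi$, with $\theta_\Sigma$ imaginary. Put
$$\varphi_1=\rho^{-1/8}dz,\qquad\varphi_2=\rho^{5/8}\psi,\qquad\lambda=\frac{5\,dz}{8\rho},\qquad\nu=\frac{dz-d\ov z}\rho .$$
Then \eqref{chern} holds with $\theta=\operatorname{diag}(-\frac18\nu,\ \frac58\nu+\theta_\Sigma)$, $\tau_1=0$ and $\tau_2=2\lambda\wedge\varphi_2$. In particular the metric is not K\"ahler. By \eqref{gam2},
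$$\theta^{4/5}=\begin{pmatrix}-\frac18\nu&\frac12\rho^{-1/4}\psi\\[3pt]-\frac12\rho^{-1/4}\ov\psi&\frac18\nu+\theta_\Sigma\end{pmatrix}.$$
Using $d\nu=2\rho^{-2}dz\wedge d\ov z$, we obtain
$$\Theta^{4/5}=\frac1{4\rho^{7/4}}\begin{pmatrix}\varphi_2\wedge\ov\varphi_2-\varphi_1\wedge\ov\varphi_1&\varphi_2\wedge\ov\varphi_1\\[3pt]\varphi_1\wedge\ov\varphi_2&\varphi_1\wedge\ov\varphi_1-\varphi_2\wedge\ov\varphi_2\end{pmatrix}+\begin{pmatrix}0&0\\0&d\theta_\Sigma\end{pmatrix}.$$
Since $d\theta_\Sigma$ is a multiple of $\varphi_2\wedge\ov\varphi_2$, both entries of ${}^t\varphi\wedge\Theta^{4/5}$ vanish. The upper left entry of $\Theta^{4/5}$ is nowhere zero. So $\nabla^{4/5}$ is K\"ahler-like and not flat. The K\"ahler-like condition holds for K\"ahler metrics and is preserved by products. Together with Lemmas \ref{split} and \ref{surfaces}, this proves Theorem \ref{thm45}.

\section{Complete manifolds}

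\begin{proof}[Proof of Theorem \ref{thmest}]
We may assume that $g$ is not K\"ahler. The orderings of the admissible systems in Proposition \ref{structure} form a finite covering of $M$. On this covering
$$Y_j=-\frac{\xi_j+\ov\xi_j}{\sqrt2\,t_j}$$
is a globally defined unit vector field, and \eqref{dt} gives $Y_j(1/t_j)=-(p+q)/\sqrt2$.

Start an integral curve of $Y_j$ at a point over $o$, and let $R=\sqrt2/((p+q)t_j)$, evaluated at that point. Suppose that $R<\delta(o)$. Up to time $R$ the curve stays over a compact ball, so it is defined on $[0,R]$. At time $R$ the positive function $1/t_j$ would vanish, which is absurd. Hence $\delta(o)\leq R$ for each $j$, and so
$$|T|^2=2\sum_j\dim N_j\;t_j^2\leq\frac{4\dim N}{(p+q)^2\,\delta^2}.$$
For $s=\frac23$ we have $p+q=\frac83$ and $\dim N\leq n-1$. For $s=\frac45$ we have $p+q=\frac{14}5$ and $\dim N\leq\lfloor n/2\rfloor$. This gives the two estimates.

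For the metric \eqref{siegel} we have $|T|^2=9(n-1)/(8\rho^2)$, and $\rho/\sqrt2$ has a gradient of unit length. Fix $R<\rho(o)/\sqrt2$. Along paths of length at most $R$ from $o$, the function $\rho$ stays in a compact subinterval of $(0,\infty)$. Then $z$ stays bounded, and so does $w$, because $dw=\partial\rho+\sum\ov z_j\,dz_j$. Hence $\delta\geq\rho/\sqrt2$, and the first estimate is an equality everywhere.

For the metric \eqref{surf} with $\Sigma$ complete, we have $|T|^2=\frac{25}{32}\rho^{-7/4}$, and $\frac{4\sqrt2}7\rho^{7/8}$ has a gradient of unit length. In the same way $\delta\geq\frac{4\sqrt2}7\rho^{7/8}$, so $|T|^2\delta^2=\frac{25}{49}$. Take the product of $\lfloor n/2\rfloor$ copies, with an extra factor $\C$ if $n$ is odd. The second estimate is an equality at the points where $\rho$ has the same value in all the copies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
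For $s=0$, a nonabelian complex Lie group with a left invariant Hermitian metric is complete, Chern flat and non-K\"ahler. For $s=2$, the product of a standard Hopf surface with $\C^{n-2}$ is complete, Bismut flat and non-K\"ahler \cite{WYZ}. For $s=\frac23$ we have the flat example \eqref{siegel}. For $s=\frac45$ the product of \eqref{surf} with $\C^{n-2}$ is a K\"ahler-like example.

Conversely, let $g$ be non-K\"ahler with K\"ahler-like $\nabla^s$, where $s\neq0,2$. Theorem \ref{LSthm} excludes $s=\frac12$ and $s=1$; these two cases go back to \cite{YZ,ZZ}. By Lemma \ref{surfaces}, $s$ is then $\frac23$ or $\frac45$. By Theorem \ref{thm45}, $\nabla^s$ is not flat when $s=\frac45$. By Theorem \ref{thmest}, $g$ is incomplete in both cases.
\end{proof}

\end{document}
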